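\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\xeq}{\mathrel{{\oplus}{=}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Lo}{\mathit{Lo}}
\newcommand{\Hi}{\mathit{Hi}}
\newcommand{\proc}[1]{\textsc{#1}}
\newcommand{\keyw}[1]{\textbf{#1}}
\newenvironment{pcode}
  {\begin{tabbing}MM\=MM\=MM\=MM\=MMMMMMMMMMMMMMMM\=\kill}
  {\end{tabbing}}

\title{Energy-Efficient Sorting Without a Log}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Lynch, Mirano, and Tyagi proved that $n$ elements of $d$ bits each
can be comparison sorted in $\Theta(n\lg n)$ time and $\Theta(nd)$ bits of
space without destroying any information, provided the input is kept.
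We give a short proof of this theorem from scratch.
The algorithm is a tournament sort that sends each winner to the back of the
order. The index just obtained as the minimum is then the maximum, and can be
erased by reading the maximum. One argument covers every $d$, and nothing is
logged. The sort is stable and needs only $O(n)$ bits and $O(1)$ words besides
its input and output.
\end{abstract}

\section{Introduction}

\paragraph{Energy complexity.}
Erasing a bit has a thermodynamic price \cite{Lan61}, which a logically
reversible computation need not pay \cite{Ben73}. Demaine, Lynch, Mirano, and
Tyagi \cite{DLMT16} count erased bits as a resource, called \emph{energy},
and ask which classical algorithms can reach zero energy within their usual
time and space. Their paper has many results and singles out none as the main
one. Our subject is the result that heads their list of algorithms and has the
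longest proof: comparison sorting of $n$ $d$-bit elements, keeping the input,
takes $\Theta(n\lg n)$ time, $\Theta(nd)$ bits of auxiliary space, and zero
energy \cite[Theorems 6.3 and 6.4]{DLMT16}.

\paragraph{Reversible sorting.}
The usual way to make a sort reversible is to remember how it permuted the
input. One can log the comparisons of merge sort, copy the answer, and run
backward as in \cite{Ben73}, or maintain an encoding of the permutation as
Axelsen and Yokoyama do \cite{AY15}. Such a record takes $\Theta(n\lg n)$ bits.
This is affordable when $d=\Omega(\lg n)$, so the difficulty of the theorem
lies with short elements.

Accordingly, the proof in \cite{DLMT16} has two cases. Long elements are tagged
with their indices and merge sorted, and the tags are then removed by binary
searches. Short elements go into a reversible AVL tree, with logs for rotations
and for duplicates. A reversible counting sort consults this tree, and the
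whole computation is finally undone. We know of no other proof in the
literature that covers all $d$.

\paragraph{Our results.}
We replace both cases by one algorithm that never records the permutation; see
Table~\ref{tab:results}. Picture the indices standing in a queue in sorted
order. Each round reads the index at the front, outputs its element, and moves
the index to the back. Reading the back now yields a second copy of the index,
which cancels the first. The queue is not stored. It is determined by the input
and one mark bit per index, and a tournament tree supplies its two ends. The
proof consists of one update rule for the tree and one loop invariant.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|c|l}
\textbf{Algorithm} & \textbf{Time} & \textbf{Workspace (bits)} &
\textbf{Energy} & \textbf{Thm.}\\ \hline
Tagged merge sort ($d=w$) & $\Theta(n\lg n)$ & $O(nw)$ & $0$ &
  \cite[6.3]{DLMT16}\\
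AVL tree and counting sort & $O(n\lg n)$ & $O(nd)$ & $0$ &
  \cite[6.4]{DLMT16}\\
Reversible tournament sort & $\Theta(n\lg n)$ & $O(n)$ & $0$ &
  \ref{thm:sort}
\end{tabular}
\caption{Sorting $n$ $d$-bit elements with word size $w$. Workspace excludes
the input, the output, and $O(1)$ words.}
\label{tab:results}
\end{table}

Most of the ingredients are old. Tournament sort is classical
\cite[Section 5.2.3]{Knu98}. Fitting a tournament into $O(n)$ bits by storing
relative indices is the idea of the navigation piles of Katajainen and Vitale
\cite{KV03}, which have a precursor in \cite{PR98}; see also \cite{DEK15}.
Those structures are updated irreversibly. Erasing a value by computing it a
second time goes back to Bennett \cite{Ben73}, and structures whose layout does
not depend on their history are a familiar way to avoid garbage in quantum
algorithms \cite{Amb07,YC22}. The step we have not seen elsewhere is to rotate
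the order so that the maximum erases the minimum.

\paragraph{Guide.}
Sections~\ref{sec:model} and~\ref{sec:primitives} recall the model and verify
two standard programming constructs. Readers who know reversible programming
can go directly to the proof, which is in Sections~\ref{sec:tree}
and~\ref{sec:sort}. No theorem of \cite{DLMT16} is used.

\section{Energy Model}
\label{sec:model}

We work in the Energy Word RAM of \cite[Section 2.2]{DLMT16}. Words have $w$
bits, and an address fits in $O(1)$ words. An operation $g$ on a set $X$ of
possible operands costs $\lg(|X|/|g(X)|)$ energy, so injective operations are
free. A jump is free if it is paired with a \keyw{comefrom} test that tells,
from the current state, whether control arrived by that jump. Memory other
than the input starts at zero, and a program must restore everything except
its output.

We write $\oplus$ for bitwise exclusive or, and $[P]$ for the truth value of
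$P$ as a bit. We use increments, decrements, and the usual arithmetic, shift,
Boolean, and comparison operations in their reversible form
$c\xeq\mathrm{op}(a,b)$. This form is its own inverse and can be built from
Toffoli gates. The same instructions are allowed in the Energy
Transdichotomous RAM of \cite{DLMT16}.

Elements are accessed only by comparing two of them or by copying one into an
empty cell. As usual in comparison sorting, each of these counts as one step;
it is $O(1)$ word operations when $d=O(w)$. Elements may compare equal.

\section{Reversible Primitives}
\label{sec:primitives}

An \emph{update} is a statement $x\xeq e$, where $e$ is an expression of fixed
size and $x$ is read neither by $e$ nor in computing the address of $x$.
If $x=0$, the update copies $e$ into $x$. If $x=e$, it clears $x$.
A \emph{simple loop} is a \keyw{for} loop over a nonempty range whose body
changes neither the counter nor the bounds. The next lemma is standard
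\cite{Lut86,Fra99,DLMT16}, and we prove it for completeness.

\begin{lemma}\label{lem:primitives}
A fixed program made of updates and simple loops runs with zero energy and
$O(1)$ time per update and per iteration. Its counters and scratch space
occupy $O(1)$ words and end at zero.
\end{lemma}

\begin{proof}
For an update, evaluate $e$ and the address of $x$ one operation at a time,
XORing each result into a fresh scratch word. Choices need no branches, since
for a bit $c$ we can compute $cy+(1-c)z$. XOR the value into $x$. Then repeat
the evaluation steps in the opposite order. None of them depends on $x$, so
this clears the scratch words.

Packed fields cause no interference. To read one, copy the surrounding words,
extract the field by shifting and masking, and clear the copy immediately.
To update one, XOR the shifted value into the surrounding words.

A loop from $a$ up to $b$ uses a counter $c$ and a flag $f$, both initially
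zero:
\begin{pcode}
\>\>\> $c\xeq a$\\
\textit{top}: \>\>\> \keyw{comefrom} \textit{bottom} \keyw{if} $f$\\
\>\>\> $f\xeq[c\ne a]$; \quad body; \quad $c\mathrel{{+}{=}}1$; \quad
       $f\xeq[c\ne b+1]$\\
\textit{bottom}: \>\>\> \keyw{goto} \textit{top} \keyw{if} $f$\\
\>\>\> $c\xeq b+1$
\end{pcode}
At \textit{top}, the flag is $1$ exactly when control arrived by the jump,
which is exactly when $c\ne a$. So the jump is correctly paired, $f=0$ during
the body, and $c=f=0$ at the end. Downward loops are symmetric.
\end{proof}

\section{Tournament Trees}
\label{sec:tree}

Let $A[0..n-1]$ be the input, with $n\ge2$, and put $H=\lceil\lg n\rceil$ and
$N=2^H<2n$. We treat $A[i]$ as $+\infty$ for $n\le i<N$. These padding
elements are not stored, since comparisons with them are decided by the indices
alone. Each index $i<N$ has a \emph{mark} bit $M[i]$, initially $0$. The marks
define a strict total order on the indices:
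\[
  i\prec k \quad\iff\quad
  (M[i],A[i],i)<(M[k],A[k],k)\ \text{ lexicographically.}
\]

Take the complete binary tree on the indices. For $0\le h\le H$ and
$0\le j<2^{H-h}$, node $(h,j)$ \emph{covers} the indices $i$ with
$\lfloor i/2^h\rfloor=j$. It has two $h$-bit fields $\Lo[h,j]$ and $\Hi[h,j]$,
which name the covered indices
\[
  \lo(h,j)=j2^h+\Lo[h,j],\qquad \hi(h,j)=j2^h+\Hi[h,j].
\]
The node is \emph{correct} if these are respectively the first and last covered
indices under $\prec$. It is \emph{blank} if both fields are zero. Leaves store
no bits and are always correct.

The $\Lo$ fields fit in $2N$ bits. Indeed, put $\Lo[h,j]$ at bit offset
$(h+2)2^{H-h}+hj$; then level $h$ ends where level $h-1$ begins, and level $1$
ends at $2N$. The same goes for $\Hi$. With the marks, the tree takes
$5N<10n$ bits.

We operate on the tree with two macros, in which $\min$ and $\max$ refer to
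$\prec$.
\begin{pcode}
$\proc{Toggle}(h,j)$:\\
\> $\Lo[h,j]\xeq\min\{\lo(h-1,2j),\ \lo(h-1,2j+1)\}\bmod 2^h$\\
\> $\Hi[h,j]\xeq\max\{\hi(h-1,2j),\ \hi(h-1,2j+1)\}\bmod 2^h$\\[1.5ex]
$\proc{Flip}(i)$:\\
\> \keyw{for} $h=H$ \keyw{down to} $1$:\quad
   $\proc{Toggle}(h,\lfloor i/2^h\rfloor)$\\
\> $M[i]\xeq1$\\
\> \keyw{for} $h=1$ \keyw{to} $H$:\quad
   $\proc{Toggle}(h,\lfloor i/2^h\rfloor)$
\end{pcode}

\begin{lemma}\label{lem:tree}
\textup{(a)} If both children of a node are correct, then \proc{Toggle} turns
the node from blank to correct, and from correct to blank.
\textup{(b)} If all nodes are correct, then $\proc{Flip}(i)$ complements $M[i]$
and leaves all nodes correct.
\end{lemma}

\begin{proof}
(a) The right-hand sides are the correct contents of the two fields.

(b) The first loop reaches each proper ancestor of leaf $i$ while its children
are still correct, and so blanks it. Changing $M[i]$ preserves the relative
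order of the other indices, so all remaining nodes stay correct. The second
loop makes the ancestors correct again, from the bottom up.
\end{proof}

\section{Comparison Sort}
\label{sec:sort}

\begin{theorem}\label{thm:sort}
For every $d\ge1$, a comparison sort can produce a stably sorted copy of an
array of $n$ $d$-bit elements in $\Theta(n\lg n)$ time and zero energy.
It leaves the input unchanged. Besides the input and output it uses fewer than
$10n$ bits and $O(1)$ words, all of which it returns to zero.
\end{theorem}

\begin{proof}
A single element is just copied, so let $n\ge2$. The tree, the marks, the
register $i$, and the output array $B[0..n-1]$ start at zero. Run the following
program.
\begin{pcode}
1 \> \keyw{for} $h=1$ \keyw{to} $H$, \keyw{for} $j=0$ \keyw{to} $2^{H-h}-1$:
     \quad $\proc{Toggle}(h,j)$\\
2 \> \keyw{for} $t=0$ \keyw{to} $n-1$:\\
3 \>\> $i\xeq\lo(H,0)$ \>\>\> // read the front\\
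4 \>\> $B[t]\xeq A[i]$\\
5 \>\> $\proc{Flip}(i)$ \>\>\> // move it to the back\\
6 \>\> $i\xeq\hi(H,0)$ \>\>\> // erase $i$ by reading the back\\
7 \> \keyw{for} $h=H$ \keyw{down to} $1$, \keyw{for} $j=0$ \keyw{to}
     $2^{H-h}-1$: \quad $\proc{Toggle}(h,j)$\\
8 \> \keyw{for} $t=0$ \keyw{to} $n-1$: \quad $M[t]\xeq1$
\end{pcode}

Let $\pi_0,\dots,\pi_{N-1}$ list the indices $k$ in increasing order of
$(A[k],k)$, so that the padding comes last. We claim that round $t$ begins with
$i=0$, all nodes correct, and exactly $\pi_0,\dots,\pi_{t-1}$ marked.
For $t=0$ this holds because line 1 makes the nodes correct from the bottom up,
by Lemma~\ref{lem:tree}(a). If it holds for $t$, then the current order is
\[
  \pi_t\prec\pi_{t+1}\prec\dots\prec\pi_{N-1}
  \prec\pi_0\prec\dots\prec\pi_{t-1}.
\]
Thus line 3 sets $i=\pi_t$, and line 4 sets $B[t]=A[\pi_t]$.
By Lemma~\ref{lem:tree}(b), line 5 marks $\pi_t$ and keeps all nodes correct.
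The order becomes
\[
  \pi_{t+1}\prec\dots\prec\pi_{N-1}
  \prec\pi_0\prec\dots\prec\pi_{t-1}\prec\pi_t .
\]
Now $\hi(H,0)=\pi_t=i$, so line 6 clears $i$. This proves the claim for $t+1$.

After $n$ rounds, $B$ is the stably sorted input and the marked indices are
exactly $0,\dots,n-1$. Line 7 blanks the tree from the top down, by
Lemma~\ref{lem:tree}(a), and line 8 clears the marks. To obtain $H$ in the
first place, run $H\xeq h\cdot[\lfloor(n-1)/2^{h-1}\rfloor=1]$ for
$h=1,\dots,n$, where an overlong shift gives $0$. The test succeeds only at
$h=\lceil\lg n\rceil$. Running this loop again at the end clears $H$.

The whole program consists of updates and simple loops, so its energy is zero
by Lemma~\ref{lem:primitives}. It performs $2nH+2(N-1)$ toggles and $O(n)$
other updates, which takes $\Theta(n\lg n)$ time. Its workspace is the tree
with its marks, and $O(1)$ words.
\end{proof}

Counting the output as auxiliary space gives the bounds of
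\cite[Theorems 6.3 and 6.4]{DLMT16}. Here we leave aside the $O(1)$ words for
counters and addresses that any RAM program needs.

\begin{corollary}
An array of $n$ $d$-bit elements can be comparison sorted reversibly, keeping
the input, in $\Theta(n\lg n)$ time, $\Theta(nd)$ bits of auxiliary space, and
zero energy. For word-sized elements the space is $\Theta(n)$ words.
\end{corollary}

\begin{proof}
The output takes $nd$ bits, and the tree and marks take fewer than
$10n\le10nd$.
\end{proof}

\section{Future Directions}

Our algorithm only reads its input, and writes its output once from left to
right. In that setting, irreversible algorithms achieve $O(n\lg n)$ time with
just $O(n/\lg n)$ bits of workspace \cite{PR98,DEK15}. We have not tried to
match this at zero energy. It would also be interesting to know whether a
second tournament can replace the log when priorities change between
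extractions, as they do in Dijkstra's algorithm.

\begin{thebibliography}{DLMT16}

\bibitem[Amb07]{Amb07}
A. Ambainis. Quantum walk algorithm for element distinctness.
\emph{SIAM Journal on Computing}, 37(1):210--239, 2007.

\bibitem[AY15]{AY15}
H. B. Axelsen and T. Yokoyama. Programming techniques for reversible comparison
sorts. In \emph{Proc.\ APLAS}, LNCS 9458, 2015.

\bibitem[Ben73]{Ben73}
C. H. Bennett. Logical reversibility of computation.
\emph{IBM Journal of Research and Development}, 17(6):525--532, 1973.

\bibitem[DEK15]{DEK15}
O. Darwish, A. Elmasry, and J. Katajainen. Memory-adjustable navigation piles
with applications to sorting and convex hulls. arXiv:1510.07185, 2015.

\bibitem[DLMT16]{DLMT16}
E. D. Demaine, J. Lynch, G. J. Mirano, and N. Tyagi. Energy-efficient
algorithms. In \emph{Proc.\ ITCS}, 2016. Numbering follows the full version,
arXiv:1605.08448.

\bibitem[Fra99]{Fra99}
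M. P. Frank. \emph{Reversibility for Efficient Computing}.
PhD thesis, MIT, 1999.

\bibitem[Knu98]{Knu98}
D. E. Knuth. \emph{The Art of Computer Programming, Volume 3: Sorting and
Searching}. Addison-Wesley, second edition, 1998.

\bibitem[KV03]{KV03}
J. Katajainen and F. Vitale. Navigation piles with applications to sorting,
priority queues, and priority deques.
\emph{Nordic Journal of Computing}, 10(3):238--262, 2003.

\bibitem[Lan61]{Lan61}
R. Landauer. Irreversibility and heat generation in the computing process.
\emph{IBM Journal of Research and Development}, 5(3):183--191, 1961.

\bibitem[Lut86]{Lut86}
C. Lutz. Janus: a time-reversible language. Letter to R. Landauer describing
joint work with H. Derby, 1986.

\bibitem[PR98]{PR98}
J. Pagter and T. Rauhe. Optimal time-space trade-offs for sorting.
In \emph{Proc.\ FOCS}, 1998.

\bibitem[YC22]{YC22}
C. Yuan and M. Carbin. Tower: data structures in quantum superposition.
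arXiv:2205.10255, 2022.

\end{thebibliography}
\end{document}
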